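\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ber}{\mathrm{Bernoulli}}
\newcommand{\amin}{\underline{\alpha}}
\newcommand{\Kmin}{\underline{K}}

\title{Exact Robust Equilibria with Constant Loss\\ in Shared Resource Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In each of $T$ rounds, one item is allocated without money among agents with fair shares $\alpha_i$ and private i.i.d.\ values. In the worst case, no mechanism gives every agent more than a fraction $\lambda=1-\prod_j(1-\alpha_j)$ of her ideal utility. Lin, Banerjee, Fikioris and Tardos gave strategies that reach this fraction in an approximate equilibrium and keep about one half against collusion, up to additive errors $O(\sqrt{T\log T})$. Later work reaches the optimal fraction against collusion, but with a loss that grows with $T$, and with strategies that are not shown to be in equilibrium.

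We give a distribution-agnostic mechanism, for arbitrary shares, with an \emph{exact} Bayes-Nash equilibrium at every horizon. Each agent's equilibrium strategy depends only on her own distribution. It guarantees her the fraction $\lambda$ against arbitrary collusion, up to a total loss of $O(1)$. Both the fraction and the order of the loss are optimal. We also determine the cost of asking for dominant strategies. Among mechanisms with finitely many public messages, the optimal loss is then $\Theta(\log T)$ for three or more agents and $\Theta(1)$ for two.
\end{abstract}

\section{Introduction}

Suppose several research groups share one machine, and each is entitled to a fixed fraction of its time. A group's need for the machine changes from day to day and is known only to that group. The administrator cannot charge money and does not know how the needs are distributed. She would like to recommend a strategy to each group and make two promises about it. If the others follow their recommendations, the group cannot do better by deviating. If they do not, the group still does well.

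Lin, Banerjee, Fikioris and Tardos \cite{LBFT} call such a recommendation a \emph{robust equilibrium}. They measure agent $i$ against her ideal utility $v_i^\star$, the per-round value of her best $\alpha_i$ fraction of the items. They show that
\[
\lambda=1-\prod_{j=1}^n(1-\alpha_j)\ \ge\ 1-1/e
\]
is the largest fraction of this benchmark that can be promised to everyone. Their main theorem gives an approximate equilibrium that attains $\lambda$, in strategies that guarantee $\frac12+\frac12\alpha_i^2$ against collusion. Over the whole horizon, the gain from deviating and the errors in the utility bounds are $O(\sqrt{T\log T})$.

The robust factor has since been improved. For equal shares, \cite{LFBT} obtain $5/(3e)\approx0.61$ with an approximate equilibrium. The mechanisms of \cite{Cs1,Cs2,SPEC} reach $\lambda$, but their guaranteeing strategies are not shown to be best responses, and their error bounds grow with $T$. We ask whether one strategy can be an exact equilibrium strategy, attain the optimal factor against collusion, and lose only a bounded amount. We show that it can.

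\subsection{Overview of our Mechanism and Main Results}

Say that a strategy has \emph{loss} $L$ if it earns at least $(\lambda T-L)v_i^\star$ in expectation, whatever the others do. Our mechanism gives each agent a portfolio of \emph{contracts}. A contract is the right to a sequence of offers, each of which the agent may accept or decline. In each round, the item is offered to the agents along one of $n$ cyclic orders. We prove two results.
\begin{itemize}
\item \textbf{Exact equilibrium with constant loss} (Theorem~\ref{thm:main}). For all shares and horizons, there are threshold strategies that form an exact Bayes-Nash equilibrium and have loss $O(1)$. The principal knows no distributions, and each agent needs to know only her own. A loss bounded away from zero is unavoidable (Lemma~\ref{lem:const}).
\item \textbf{The cost of dominant strategies} (Theorem~\ref{thm:dom}). A variant has exactly dominant strategies with loss $O(\log T)$. For $n\ge3$, every finite mechanism with dominant strategies has loss $\Omega(\log T)$. For $n=2$, constant loss is possible.
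\end{itemize}
As in \cite{LBFT}, our upper bounds hide factors polynomial in $1/\min_i\alpha_i$, which we have not optimized. The mechanism uses the horizon $T$, and it is more involved than that of \cite{LBFT}. The exact thresholds come from single-agent dynamic programs. An agent who simply requests her top $\alpha_i$-quantile, as in \cite{LBFT}, still has loss $O(1)$ and is still approximately best responding.

\subsection{Overview of our Techniques}

What an agent can earn from a contract does not depend on the rounds in which its offers arrive. Both incentives and robustness therefore reduce to scheduling: we must complete every contract by round $T$, for \emph{every} sequence of responses. We price each acceptance by its expected effect on the agents later in the order. With these prices, the total charge in a round is exactly $\lambda$. So the contracts fit into the horizon, provided that no offers are wasted.

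The difficulty is that accept counts over $K$ rounds fluctuate by about $\sqrt K$, so the queues of contracts drift out of balance. We use contracts of geometrically decreasing lengths and repair the imbalance with later contracts. One repair serves a contract in an order for which it was not priced. This does not affect its owner, but it costs the principal a constant at each of the $\log T$ scales. That is the dominant-strategy mechanism.

For constant loss, we make most of the repair by exchanging an agent's later contracts for differently priced ones. The exchange is linear in earlier outcomes. We include its dependence on her own outcomes in her dynamic program. In equilibrium, she cannot affect the mean of the remaining part. The imbalance left over is of second order, and the cost of repairing it is summable over the scales.

For the lower bound, we show that dominance makes an agent's future utility independent of the others once her message has depended on her value. We then correlate the values of two such agents in a way that changes neither one's utility but creates $\Omega(\log T)$ extra collisions.

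\subsection{Related Work}

The model is due to Guo, Conitzer and Reeves \cite{GCR}. When the principal knows the distributions, near-efficiency can be obtained by linking decisions \cite{JS}, by artificial currencies \cite{GBI1}, or by promised utilities \cite{BGS,BJ}. Our limit on accept counts is a quota in the sense of \cite{JS}, and payment in later contracts is a form of promised utility.

Robust guarantees relative to ideal utility begin with the factor $1/2$ of Gorokh, Banerjee and Iyer \cite{GBI2}. This was raised to $2-\sqrt2$ in \cite{LHFBT} and to $0.625$ in \cite{LFBT}. Cs\'oka \cite{Cs1,Cs2} guarantees a different benchmark, the fair floor. For equal shares it equals $\lambda v_i^\star$ on the worst-case distribution, and it is larger on many others, where our theorems do not subsume it. For unequal shares it can be smaller than $\lambda v_i^\star$. The error in \cite{Cs2} is $O(\sqrt T)$ for bounded distributions and $O(\log T)$ under a further regularity assumption. Lin, Onyeze, Fikioris, Banerjee and Tardos \cite{SPEC} obtain the optimal fraction for equal shares in a more general scheduling model, with error $\widetilde O(\sqrt{nT})$.

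Charging expected externalities goes back to d'Aspremont and G\'erard-Varet \cite{AGV}. Its use against collusion is due to Safronov \cite{Saf} and Cs\'oka, Liu, Rodivilov and Teytelboym \cite{CLRT}, and it underlies \cite{Cs1,SPEC}. Our prices are an instance of this idea. Implementing interim allocations by priority orders is classical \cite{Border}, and cyclic orders with quotas also appear in truthful fair division \cite{BFM}.

\section{Preliminaries}

There are $n\ge2$ agents and $T\ge2$ rounds. Agent $i$ has a fair share $\alpha_i>0$, where $\sum_i\alpha_i=1$. Put $\amin=\min_i\alpha_i$. At the start of round $t$, agent $i$ learns her value $V_i[t]\sim\mathcal F_i$. Values lie in a bounded interval $[0,\bar v]$ and are independent across agents and rounds. Her utility $U_i[t]$ is $V_i[t]$ if she gets the item and $0$ otherwise. She maximizes $\E\sum_tU_i[t]$.

In each round, the agents send messages simultaneously. The principal then draws an outcome, which names at most one winner and may include a public signal. The messages and the outcome are appended to the \emph{public history}. The rules may depend on this history, the shares and $T$, but not on the $\mathcal F_i$. A mechanism is \emph{finite} if its sets of messages and outcomes are finite. Their sizes may depend arbitrarily on $T$.

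In our positive results, the other agents may collude and may see the entire past. They do not see agent $i$'s current value or message, or her future values. A strategy is \emph{dominant} if it maximizes her expected utility against every behavior of the others.

\subsection{Ideal Utility and Benchmarks}

\begin{definition}
The \emph{ideal utility} $v_i^\star$ is the maximum of $\E[V\rho(V)]$ over $[0,1]$-valued functions $\rho$ with $\E[\rho(V)]\le\alpha_i$, where $V\sim\mathcal F_i$. A strategy has \emph{loss} $L$ if $\E\sum_tU_i[t]\ge(\lambda T-L)v_i^\star$ against every behavior of the others.
\end{definition}

The maximum is attained by the \emph{aggressive} rule, which accepts the top $\alpha_i$-quantile. It randomizes at an atom so that it accepts with probability exactly $\alpha_i$. The next lemma is a small refinement of the bound in \cite{LBFT}.

\begin{lemma}\label{lem:const}
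Let $\mathcal F_i=\Ber(\alpha_i)$ for all $i$. If every agent has a strategy with loss $L$ in some mechanism, then $L\ge\lambda-\max_i\alpha_i>0$.
\end{lemma}

\begin{proof}
Here $v_i^\star=\alpha_i$, and a round has an agent of value $1$ with probability $\lambda$. Let everyone use these strategies, and let $x_i$ be the probability that $i$ wins round $T$ given that all values in that round are $1$. The opponents of $i$ can follow their strategies while pretending to have value $1$ in round $T$. She then earns $\alpha_ix_i$ in that round, and her earlier utility is unchanged. Summing the $n$ guarantees gives $\lambda T-L\le\lambda(T-1)+\sum_i\alpha_ix_i$. Now use $\sum_ix_i\le1$.
\end{proof}

\section{Mechanism and Proposed Strategy}

Sections~\ref{sec:lines}--\ref{sec:schedule} describe a framework shared by our mechanisms. In the upper bounds, $O(\cdot)$ hides factors polynomial in $1/\amin$; note that $n\le1/\amin$. All contract lengths are at least an integer $\Kmin$. The constants in our scheduling and cost estimates do not depend on $\Kmin$. We choose it after them, as a sufficiently large polynomial in $1/\amin$.

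\subsection{Lines}\label{sec:lines}

Read agent indices modulo $n$. \emph{Line} $s$ is the order $s+1,s+2,\dots,s+n$, in which $s$ is last. Write $j\prec_si$ if $j$ precedes $i$ in it. Define
\[
r_{is}=\prod_{j\prec_si}(1-\alpha_j),\qquad
c_{is}=1-\prod_{j\succ_si}(1-\alpha_j),\qquad
(\Lambda_sZ)_i=\sum_{j\prec_si}Z_j\prod_{j\prec_sl\prec_si}(1-\alpha_l).
\]
We have $r_{is}\ge1-\sum_{j\ne i}\alpha_j\ge\amin$. In a round on line $s$, one unit of probability mass passes down the line, and each agent removes some of it. If mass $Y_i$ reaches agent $i$, we write the amount she removes as $\alpha_iY_i+Z_i$.

\begin{lemma}\label{lem:lines}
If the vectors $Y$ and $Z$ are summed over $\Pi$ rounds on line $s$, then
\begin{equation}\label{eq:flow}
Y+\Lambda_sZ=\Pi\,r_{\cdot s},\qquad \sum_i(\alpha_iY_i+c_{is}Z_i)=\lambda\Pi .
\end{equation}
The matrix $r$ is invertible, and the solution of $r\pi=p$ is
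\begin{equation}\label{eq:inverse}
\pi_s=\big(p_{s+1}-(1-\alpha_s)p_s\big)/\lambda .
\end{equation}
In particular, $\sum_s\alpha_sr_{is}=\lambda$ for every $i$.
\end{lemma}

\begin{proof}
Agent $i$ passes on $(1-\alpha_i)Y_i-Z_i$. Induction along the line gives the first identity. Telescoping gives $\sum_i\alpha_ir_{is}=\lambda$ and $\sum_i\alpha_i(\Lambda_sZ)_i=\sum_jc_{js}Z_j$, and hence the second. Finally, $r_{i+1,s}-(1-\alpha_i)r_{is}$ equals $\lambda$ if $s=i$ and $0$ otherwise, which proves \eqref{eq:inverse}.
\end{proof}

\subsection{Contracts}

A \emph{contract} of agent $i$ has a mass $\mu\ge0$, an integer length $K\ge\Kmin$, and a price function $\Phi$. Put $H=\sqrt{2K\ln K}$. We require that $\Phi(0)=0$ and that $\Phi$ is $(3/\alpha_i)$-Lipschitz on $[-H-1,H+1]$.

The state $(y,z)$ of a contract starts at $(0,0)$. It records the number of offers and the \emph{excess} of acceptances. An offer with response $b$ changes the state to $(y+1,z+b-\alpha_i)$.
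\begin{itemize}
\item While $|z|<H$, the contract is \emph{live}. The owner chooses $b\in\{0,1\}$, and $\mu b$ is added to her probability of winning the current item.
\item Once $|z|\ge H$, it is \emph{frozen}. The response is $b=\alpha_i$, and the mass $\mu b$ is discarded.
\end{itemize}
The contract is \emph{complete} as soon as $y+\Phi(z)\ge K$. We always have $|z|\le H+1$, and at completion
\begin{equation}\label{eq:end}
K\le y+\Phi(z)\le K+4/\alpha_i,\qquad |y-K|\le(3|z|+4)/\alpha_i,\qquad y\le2K .
\end{equation}
The principal may cut a contract into pieces of smaller mass. Each piece inherits the state and continues as a separate contract.

A \emph{policy} chooses a response from the live state and the current value. Its \emph{isolated value} is the expected utility it earns from a contract of mass $1$ that receives one offer per round until complete. We sometimes add a \emph{terminal payoff} $g(z)$ to this value. An optimal policy is found by backward induction. If $J(y,z)$ is the optimal value from state $(y,z)$, it accepts exactly when
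\begin{equation}\label{eq:threshold}
V_i[t]\ge J(y+1,z-\alpha_i)-J(y+1,z+1-\alpha_i).
\end{equation}

\subsection{The Schedule}\label{sec:schedule}

Agent $i$ has a first-in-first-out queue $(i,s)$ for each line $s$. Contracts leave it when complete. When mass $Y_i$ reaches $i$ in a round on line $s$, the first $Y_i$ units of mass in this queue receive an offer, with one contract cut if necessary. Each offered contract removes $\mu b$ from the line. If the queue holds less than $Y_i$, the shortfall is \emph{idle}: an $\alpha_i$ fraction of it is discarded and the rest moves on. The winning probabilities sum to at most $1$, and the principal draws the winner accordingly.

An agent's message lists a response for every kind of contract and every live state. So the mechanism is finite. Note that \emph{the contracts offered to an agent in a round do not depend on her own message in that round}.

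Fix a probability vector $\pi$ with $\pi_s\ge\amin/2$, and put $p=r\pi$. The main case is $\pi=\alpha$, in which $p_i=\lambda$ for all $i$. Let $T'<T$ be a number specified later. Contracts come in \emph{levels} $\ell=1,\dots,m$, with lengths $K_\ell=2^{m-\ell}\Kmin$ and corresponding bounds $H_\ell$. Choose $m$ and a real $G\in[16/\amin^2,48/\amin^2]$ so that the numbers $T_\ell=GK_\ell$ sum to $T'$. This is possible if $T'\ge16\Kmin/\amin^2$. Otherwise we will have $T=O(1)$, and allocating nothing satisfies all our claims. Put
\[
\bar\mu_{is}=\pi_sr_{is}G .
\]

At level $\ell$, agent $i$ is issued contracts of total mass $W_i^\ell/K_\ell$, where
\begin{equation}\label{eq:W}
W_i^\ell=p_iT_\ell+O(H_\ell).
\end{equation}
Mass $N^\ell_{is}/K_\ell$ is placed in queue $(i,s)$, with $N^\ell$ defined below. When these contracts are complete, let $Y^\ell_{is}=\sum\mu y$ and $Z^\ell_{is}=\sum\mu z$ be the totals of their final states. Define the \emph{defect}
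\[
d^\ell_{\cdot s}=N^\ell_{\cdot s}-Y^\ell_{\cdot s}-\Lambda_sZ^\ell_{\cdot s}.
\]
Defects and excesses of levels $\ell\le0$ are zero. By Lemma~\ref{lem:lines}, for any vector $W$ and matrix $d$ there is a unique matrix $\mathcal N(W,d)$ that has row sums $W_i$ and entries of the form $r_{is}P_s+d_{is}$. The map $\mathcal N$ is linear, with coefficients $O(1)$. We set
\begin{equation}\label{eq:N}
N^\ell=\mathcal N(W^\ell,d^{\ell-2}).
\end{equation}
Each level has total mass $O(1)$. So \eqref{eq:end} and \eqref{eq:W} give, by induction,
\begin{equation}\label{eq:size}
d^\ell=O(H_\ell),\qquad N^\ell_{is}=\pi_sr_{is}T_\ell+O(H_\ell)>0 .
\end{equation}

\begin{quote}
\textbf{Schedule.} Issue level $1$. Then run phases $\ell=1,\dots,m$. In phase $\ell$, first issue level $\ell+1$ if $\ell<m$. Then, for each $s$ in turn, run rounds on line $s$ until its queues hold no contract of level $\ell$. Allocate nothing after phase $m$.
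\end{quote}
Level $\ell-2$ is complete when level $\ell$ is issued, so \eqref{eq:N} can be computed in time.

\subsection{The Equilibrium Mechanism}\label{sec:mech}

Take $\pi=\alpha$, $T'=T-C_0\Kmin$, and $\gamma_\ell=C_1H_\ell/K_\ell$, for constants $C_0,C_1$. Our choice of $\Kmin$ makes $\gamma_\ell<1$. Agent $i$ receives two kinds of contracts for each level $\ell$ and each \emph{label} $s\in[n]$.

\emph{Core contracts} have $\Phi=0$ and fixed mass $(1-\gamma_\ell)\bar\mu_{is}$. They are placed in queue $(i,s)$. Let $\hat Z^\ell_{is}=\sum\mu z$ be their total final excess. They end with $y=K_\ell$, so their contribution to the defect is $\hat d^\ell_{\cdot s}=-\Lambda_s\hat Z^\ell_{\cdot s}$. The owner pays for this excess two levels later. We set
\begin{equation}\label{eq:pay}
W^\ell_i=\lambda T_\ell-\frac1{\alpha_i}\sum_sc_{is}\hat Z^{\ell-2}_{is},
\qquad \hat N^\ell=\mathcal N(W^\ell,\hat d^{\ell-2}).
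\end{equation}
This satisfies \eqref{eq:W}. By linearity, there are numbers $B_{is}^{ju}=O(1)$, depending only on the shares, such that
\begin{equation}\label{eq:B}
\hat N^\ell_{is}=\bar\mu_{is}K_\ell+\sum_{j,u}B_{is}^{ju}\hat Z^{\ell-2}_{ju},
\qquad \sum_sB_{is}^{ju}=0\quad\text{for }j\ne i .
\end{equation}
The second identity holds because $W_i^\ell$ involves only agent $i$'s excesses.

\emph{Spare contracts} have $\Phi(z)=c_{is}z/\alpha_i$ and mass
\begin{equation}\label{eq:spare}
\gamma_\ell\bar\mu_{is}+\frac1{K_\ell}\sum_{j,u}B_{is}^{ju}\hat Z^{\ell-2}_{ju}.
\end{equation}
Since $\hat Z^{\ell-2}=O(H_\ell)$, we can choose $C_1$ so that, for all responses,
\begin{equation}\label{eq:half}
\frac1{K_\ell}\sum_{j,u}\big|B_{is}^{ju}\hat Z^{\ell-2}_{ju}\big|\le\frac12\gamma_\ell\bar\mu_{is}.
\end{equation}
The total mass with label $s$ is $\hat N^\ell_{is}/K_\ell$. We place it in queue $(i,s)$, and then move spare contracts from agent $i$'s overfull queues to her underfull ones to meet \eqref{eq:N}. A moved contract keeps its label and price function. Lemma~\ref{lem:fit} shows that there are enough spare contracts to move.

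\paragraph{Proposed strategy.}
In each spare contract, agent $i$ uses an optimal policy with no terminal payoff. Let $J^\ell_{is}$ be its isolated value for level $\ell$ and label $s$. In a core contract of level $\ell$ and label $u$, she uses an optimal policy for the terminal payoff
\begin{equation}\label{eq:g}
g^\ell_{iu}(z)=\frac{z}{K_{\ell+2}}\sum_sB_{is}^{iu}J^{\ell+2}_{is},
\end{equation}
where $g^\ell_{iu}=0$ if $\ell+2>m$. These are threshold policies that she can compute in advance from $\mathcal F_i$.

\begin{theorem}\label{thm:main}
For all shares, horizons and value distributions, this mechanism has the following properties.
\begin{enumerate}
\item The proposed strategies form an exact Bayes-Nash equilibrium.
\item The proposed strategy has loss $L=\mathrm{poly}(1/\amin)$, independent of $T$ and of the distributions. That is, whatever the others do,
\[
\frac1T\sum_{t=1}^T\E\,U_i[t]\ \ge\ \Big(1-\prod_{j=1}^n(1-\alpha_j)-\frac LT\Big)v_i^\star .
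\]
Also, with probability at least $1-T^{-2}$, we have $\sum_tU_i[t]\ge(\lambda T-L)v_i^\star-4\bar v\sqrt{T\ln T}$.
\item Using the aggressive rule in every contract also has loss $L$. Against any behavior of the others, its total expected utility is within $O(\sqrt{T\log T})\,v_i^\star$ of a best response.
\end{enumerate}
\end{theorem}

\section{Completing All Contracts}

In this section the responses are arbitrary. We let the schedule run without a time limit and bound its length. The \emph{cost} of a completed contract served in queue $(i,s)$ is $\mu(\alpha_iy+c_{is}z)$.

\begin{lemma}\label{lem:schedule}
If \eqref{eq:W} holds, the schedule ends after at most $\frac1\lambda(\text{total cost})+O(\Kmin)$ rounds.
\end{lemma}

\begin{proof}
We show by induction that phase $\ell$ lasts $O(K_\ell)$ rounds, and that it has no idle mass if $\ell<m$.

Consider the start of a round on line $s$ in phase $\ell$, after $\Pi$ earlier rounds on that line. Write $N^l_{is}=r_{is}P^l_s+d^{l-2}_{is}$. All levels $l<\ell$ are complete, and
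\[
\sum_{l<\ell}\big(Y^l_{\cdot s}+\Lambda_sZ^l_{\cdot s}\big)
=\sum_{l<\ell}\big(N^l_{\cdot s}-d^l_{\cdot s}\big)
=r_{\cdot s}\sum_{l<\ell}P^l_s-d^{\ell-1}_{\cdot s}-d^{\ell-2}_{\cdot s}.
\]
Let $Y_i'$ be the mass that has reached $i$ on this line so far, excluding offers to levels below $\ell$. Put $\eta=\Pi-\sum_{l<\ell}P^l_s$. The current excess of levels $\ell$ and $\ell+1$ is $O(H_\ell)$, and idle mass has no excess. Subtracting the last display from \eqref{eq:flow} gives
\begin{equation}\label{eq:sync}
Y'_i=r_{is}\eta+O(H_\ell)\qquad\text{for all }i.
\end{equation}

Some queue $(i,s)$ still holds a contract of level $\ell$. This contract received an offer in every round in which mass at this queue went to level $\ell+1$ or was idle. Here we use the queue order and the absence of idle mass in earlier phases. By \eqref{eq:end}, there were at most $2K_\ell$ such rounds. Hence $Y'_i\le N^\ell_{is}+2K_\ell+O(H_\ell)$. By \eqref{eq:size} and \eqref{eq:sync},
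\begin{equation}\label{eq:eta}
\eta\le\pi_sT_\ell+2K_\ell/\amin+O(H_\ell).
\end{equation}
Also $\eta\ge-O(H_\ell)$ by \eqref{eq:sync}, and $\eta$ increases by one in each round on the line. This bounds the length of the phase.

Now suppose that $\ell<m$ and some queue $(j,s)$ holds mass less than $1$. Then all but one unit of its mass at levels $\ell$ and $\ell+1$ is complete. So $Y'_j\ge N^\ell_{js}+N^{\ell+1}_{js}-K_\ell-O(H_\ell)$, and
\[
\eta\ge\tfrac32\pi_sT_\ell-K_\ell/\amin-O(H_\ell).
\]
Since $\frac12\pi_sT_\ell\ge4K_\ell/\amin$, this contradicts \eqref{eq:eta} when $\Kmin$ is large. Thus no mass is idle in the round, which completes the induction.

Idle mass occurs only in phase $m$, so it totals $O(\Kmin)$. Sum the second identity of \eqref{eq:flow} over the lines to finish the proof.
\end{proof}

\begin{lemma}\label{lem:fit}
For suitable $C_0$ and $\Kmin$, the mechanism of Section~\ref{sec:mech} is well defined and completes every contract by round $T$.
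\end{lemma}

\begin{proof}
The spare contracts of level $\ell$ have total mass $O(\gamma_\ell)$, so $d^\ell-\hat d^\ell=O(\gamma_\ell H_\ell)$. By linearity of $\mathcal N$, the mass moved at level $\ell$ is $O(\gamma_\ell H_\ell/K_\ell)=O(\gamma_\ell^2)$. By \eqref{eq:half}, each label has spare mass at least $\gamma_\ell\bar\mu_{is}/2$. This suffices when $\Kmin$ is large.

A core contract costs $\alpha_iK_\ell+c_{is}z$ per unit mass. By \eqref{eq:end}, a spare contract costs at most $\alpha_iK_\ell+4$ per unit mass if it is not moved. Moving it adds at most $H_\ell+1$ per unit mass. By \eqref{eq:pay}, level $\ell$ therefore costs at most
\[
\lambda T_\ell+\sum_{i,s}c_{is}\big(\hat Z^\ell_{is}-\hat Z^{\ell-2}_{is}\big)+O(\gamma_\ell+\gamma_\ell^2H_\ell).
\]
Summed over $\ell$, the middle terms telescope to $O(H_m)$. The last term is $O(K_\ell^{-1/2}\ln^{3/2}K_\ell)$, which has a bounded sum. By Lemma~\ref{lem:schedule}, the schedule takes at most $T'+O(\Kmin)$ rounds. Choose $C_0$ so that this is at most $T$.
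\end{proof}

\section{Equilibrium and Robustness}

We first bound the isolated value of a contract, and then show that agents receive these values in the actual game.

\begin{lemma}\label{lem:agg}
Run the aggressive policy on a contract in isolation. Its final excess satisfies $\E z=0$ and $\E z^2\le K/2$. Its expected utility is at least $\big(K-\E\Phi(z)-4/K\big)v_i^\star$. Moreover, $|z|\le z^*$ for a random variable $z^*$ whose law does not depend on $\Phi$ and which satisfies $\E(z^*)^2\le2K$.
\end{lemma}

\begin{proof}
The excess is a random walk with centered $\Ber(\alpha_i)$ steps, stopped after $\nu\le2K$ live offers. Optional stopping gives the two moments and shows that the expected utility is $v_i^\star\E\nu$. Let $z^*$ be the largest absolute value of the unstopped walk in $2K$ steps. Doob's inequality gives $\E(z^*)^2\le2K$. The maximal form of Hoeffding's inequality gives $\Pr(z^*\ge H)\le2\exp(-H^2/K)=2/K^2$. So the expected number of frozen offers is at most $4/K$. By \eqref{eq:end}, $\E\nu\ge K-\E\Phi(z)-4/K$.
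\end{proof}

\begin{lemma}\label{lem:value}
Suppose that all contracts are always complete by round $T$. For each kind of contract of agent $i$, fix a terminal payoff and a policy. Index her final pieces by $\kappa$, with masses $\mu_\kappa$, final excesses $z_\kappa$, terminal payoffs $g_\kappa$ and isolated values $J_\kappa$. If she follows the policies, then whatever the others do,
\begin{equation}\label{eq:value}
\sum_tU_i[t]+\sum_\kappa\mu_\kappa g_\kappa(z_\kappa)=\sum_\kappa\mu_\kappa J_\kappa+\sum_t\xi_t,
\end{equation}
where $(\xi_t)$ is a martingale difference sequence. The same holds if utility is omitted both from the left side and from $J_\kappa$.

If the policies are optimal, then $|\xi_t|\le2\bar v$ in \eqref{eq:value}. In this case every other strategy satisfies \eqref{eq:value} with ``$\le$'' in place of ``$=$''.
\end{lemma}

\begin{proof}
For each contract, let $J(\omega)$ be the isolated value of its policy from state $\omega$. Frozen offers and cuts leave $\sum\mu J(\omega)$ unchanged. In round $t$, sum over agent $i$'s live offered contracts, writing $\omega,\omega'$ for their old and new states, and put
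\[
\xi_t=\Big(U_i[t]-V_i[t]\sum\mu b\Big)+\sum\mu\big(V_i[t]\,b+J(\omega')-J(\omega)\big).
\]
Telescoping gives \eqref{eq:value}. The first term has conditional mean zero by the allocation rule. For the second, condition on the past and on the others' current messages. This fixes the offered contracts, while $V_i[t]$ still has law $\mathcal F_i$. Each summand then has mean zero by the recursion defining $J$. The proof without utility is the same.

For optimal policies, $V_i[t]b+J(\omega')$ equals its maximum over $b\in\{0,1\}$. This maximum is a $1$-Lipschitz function of $V_i[t]$ with mean $J(\omega)$. The offered mass is at most $1$, so $|\xi_t|\le2\bar v$. For any other strategy, define $\xi_t$ using the maximum. It still has conditional mean zero, and the equality becomes the stated inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix agent $i$, and let $\hat J^\ell_{is}$ be the optimal isolated value of her core contract, including the terminal payoff \eqref{eq:g}. Lemma~\ref{lem:fit} lets us apply Lemma~\ref{lem:value}. On the right of \eqref{eq:value}, substitute the spare masses \eqref{eq:spare}. By \eqref{eq:g}, the terms with $j=i$ sum to the terminal payoffs on the left, and they cancel. Hence every strategy satisfies
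\begin{equation}\label{eq:key}
\sum_tU_i[t]\le\Psi_i+\sum_t\xi_t,
\end{equation}
with equality for the proposed strategy. Here
\[
\Psi_i=\sum_{\ell,s}\Big((1-\gamma_\ell)\bar\mu_{is}\hat J^\ell_{is}+\tilde\mu^\ell_{is}J^\ell_{is}\Big),
\qquad
\tilde\mu^\ell_{is}=\gamma_\ell\bar\mu_{is}+\frac1{K_\ell}\sum_{j\ne i}\sum_uB_{is}^{ju}\hat Z^{\ell-2}_{ju}.
\]

\emph{Equilibrium.} Suppose each $j\ne i$ follows her proposed strategy. Apply Lemma~\ref{lem:value} to agent $j$ without utility, with terminal payoff $z$ on her core contracts of level $\ell$ and label $u$, and $0$ elsewhere. These contracts have fixed mass, so $\E\hat Z^\ell_{ju}$ does not depend on $i$'s strategy. The quantity $\Psi_i$ is a fixed affine function of these excesses. Thus $\E\Psi_i$ does not depend on $i$'s strategy either. By \eqref{eq:key}, her proposed strategy is a best response.

\emph{Robustness.} Let the others behave arbitrarily. All price functions and terminal payoffs are linear, so they have mean zero under the aggressive policy. By Lemma~\ref{lem:agg}, both $\hat J^\ell_{is}$ and $J^\ell_{is}$ are at least $(K_\ell-4/K_\ell)v_i^\star$. By \eqref{eq:half}, $\tilde\mu^\ell_{is}\ge0$. We have $\sum_s\bar\mu_{is}=\lambda G$, so \eqref{eq:B} gives $\sum_s\tilde\mu^\ell_{is}=\gamma_\ell\lambda G$. Therefore, on every play,
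\[
\Psi_i\ge\lambda G\sum_\ell(K_\ell-4/K_\ell)\,v_i^\star\ge(\lambda T-L)v_i^\star,
\qquad L=C_0\Kmin+8G/\Kmin .
\]
Taking expectations in \eqref{eq:key} gives the loss bound. Azuma's inequality gives the high-probability bound.

\emph{The aggressive rule.} Repeat the computation with the aggressive policies, using their isolated values in \eqref{eq:g}. Then \eqref{eq:key} again holds with equality, and the same bound on $\Psi_i$ gives loss $L$.

To bound a best response, let $\tau\le v_i^\star/\alpha_i$ be the threshold of the aggressive rule. Then $\E(V_i[t]-\tau)^+=v_i^\star-\alpha_i\tau$, and $V_i[t]b\le(V_i[t]-\tau)^++\tau b$. Condition on the offered contracts as in Lemma~\ref{lem:value}. Any strategy then earns at most
\[
\E\sum_\kappa\mu_\kappa(v_i^\star y_\kappa+\tau z_\kappa)\le\Big(\lambda T+\sum_\ell O(H_\ell)\Big)v_i^\star .
\]
Finally, $\sum_\ell H_\ell=O(\sqrt{T\log T})$.
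\end{proof}

\section{Dominant Strategies}

The strategies of Theorem~\ref{thm:main} need not be dominant. Opponents who react to an agent's messages can change the labels of her spare contracts. The next theorem gives the cost of removing this influence.

\begin{theorem}\label{thm:dom}
Fix the shares. Let $L^*(T)$ be the infimum of the numbers $L$ for which some finite mechanism gives every agent, for every value distribution, a dominant strategy with loss $L$. Then
\[
L^*(T)=\Theta(\log T)\ \text{ if }n\ge3,\qquad L^*(T)=\Theta(1)\ \text{ if }n=2 .
\]
\end{theorem}

We prove the case $n\ge3$ here and the case $n=2$ in Appendix~\ref{sec:two}.

\subsection{Achieving Logarithmic Loss}

\begin{proposition}\label{prop:dom}
Let $\pi$ be a probability vector with $\pi_s\ge\amin/2$, and let $p=r\pi$. There is a finite mechanism in which each agent has a dominant strategy for every distribution. Its expected utility does not depend on the others' behavior and is at least $(p_iT-O(\log T))v_i^\star$.
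\end{proposition}

\begin{proof}
Use the schedule of Section~\ref{sec:schedule} with $W_i^\ell=p_iT_\ell$. At level $\ell$, agent $i$ receives mass $\bar\mu_{is}$ with label $s$. This mass is divided equally among parameters $w\in\{1,\dots,K_\ell\}$, with price functions
\[
\Phi(z)=\frac1{\alpha_i}\Big(c_{is}z+\frac{\Gamma z^2}{K_\ell}+(|z|-w)^+\Big).
\]
The constant $\Gamma$ is chosen below. The Lipschitz condition holds when $\Kmin$ is large in terms of $\Gamma$, so the constants in \eqref{eq:end} and Lemma~\ref{lem:schedule} do not depend on $\Gamma$. Place label $s$ in queue $(i,s)$. Then move contracts from overfull to underfull queues to meet \eqref{eq:N}, taking those with the \emph{smallest} $w$ first.

We check that the schedule fits. By \eqref{eq:end}, an unmoved contract costs at most
\[
\alpha_iK_\ell+4-\Gamma z^2/K_\ell-(|z|-w)^+
\]
per unit mass. Moving it adds at most $|z|\le w+(|z|-w)^+$. Let $Q_\ell=\sum\mu z^2$, summed over level $\ell$, and let $\|d\|$ denote the largest absolute entry of $d$. By \eqref{eq:end} and Cauchy--Schwarz, $\|d^\ell\|^2=O(Q_\ell+1)$.

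The mass moved at level $\ell$ is $O(\|d^{\ell-2}\|/K_\ell)$. Each value of $w$ carries mass $\bar\mu_{is}/K_\ell$, so the moved contracts have $w=O(\|d^{\ell-2}\|+1)$. Since $\sum_i\alpha_ip_i=\lambda$, level $\ell$ costs at most
\[
\lambda T_\ell+O(1)-\Gamma\frac{Q_\ell}{K_\ell}+C\,\frac{Q_{\ell-2}}{K_\ell},
\]
where $C$ does not depend on $\Gamma$. Take $\Gamma=4C$. Since $K_{\ell-2}=4K_\ell$, the total cost is at most $\lambda T'+O(m)$. By Lemma~\ref{lem:schedule}, all contracts are complete by round $T$ for a suitable $T'=T-O(\Kmin+\log T)$.

Each agent's portfolio is fixed in advance. By Lemma~\ref{lem:value} with zero terminal payoffs, using optimal policies is dominant and earns exactly $\sum_\kappa\mu_\kappa J_\kappa$ in expectation. For the aggressive policy, Lemma~\ref{lem:agg} shows that the average of $\E(|z|-w)^+$ over $w$ is at most
\[
\frac1{K_\ell}\E\sum_{w\ge1}(z^*-w)^+\le\frac{\E(z^*)^2}{2K_\ell}\le1 .
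\]
So the average of $\E\Phi(z)$ is at most $(\Gamma/2+1)/\alpha_i$. Level $\ell$ is therefore worth at least $(p_iT_\ell-O(1))v_i^\star$. Sum over the $m=O(\log T)$ levels.
\end{proof}

Taking $\pi=\alpha$ gives $L^*(T)=O(\log T)$.

\subsection{A Logarithmic Hardness Result}

Fix a finite mechanism with dominant strategies of loss $L$. We need only distributions on $[0,1]$, and opponent strategies $\tau$ that use the public history and shared randomness. Constants in this subsection depend only on the shares.

Let $\tau^0$ be the opponent strategy that sends uniformly random messages. Consider a strategy $\sigma(h,v)$ that chooses a message from the public history and the current value. Given a value distribution, call the agent \emph{active} at $h$ if $\sigma(h,V)$ is not almost surely constant. Call a history \emph{exposed} for her if it has positive probability under $(\sigma,\tau^0)$ and she is active at a proper prefix of it. For $\Ber(q)$ values, these notions are the same for all $q\in(0,1)$.

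\begin{lemma}\label{lem:insulate}
Each agent $i$ has a deterministic strategy $\sigma_i(h,v)$, for $v\in\{0,1\}$, with the following properties.
\begin{enumerate}
\item With $\Ber(\alpha_i)$ values, it earns at least $\alpha_i(\lambda T-L)$ against every $\tau$.
\item From any exposed history, her expected future utility, conditional on the number of her future values that equal $1$, does not depend on $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $q,\zeta\in(0,1)$ and let $\mathcal F=(1-\zeta)\Ber(q)+\zeta\,\mathrm{Uniform}[0,1]$. Backward induction gives a deterministic best response $\sigma(h,v)$ to $\tau^0$. The strategy $\tau^0$ is a mixture, with positive weights, of all the finitely many pure opponent strategies. A dominant strategy attains the maximum against each of them, so $\sigma$ must do so too. Thus $\sigma$ is a best response to every $\tau$ and satisfies the loss bound.

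Let $h'$ be exposed. Let $h$ be a proper prefix at which she is active, and let $a$ be her message at $h$ as recorded in $h'$. For each message $a'$, let $I_{a'}$ be the support of $\mathcal F$ restricted to $\{v:\sigma(h,v)=a'\}$. These finitely many closed sets cover $[0,1]$. The set $I_a$ and at least one other are nonempty. By connectedness, there is a point $v^\circ\in I_a\cap I_{a'}$ with $a'\ne a$.

Let $\tau$ agree with $\tau^0$ except from $h'$ onward. Her expected utility from sending a given message at $h$, and then following $\sigma$, is affine in her current value. Since $\sigma$ is a best response and $h$ has positive probability, $a$ and $a'$ give equal utility at $v^\circ$. The utility of $a'$ does not depend on the opponents' play from $h'$. The utility of $a$ is a constant plus a positive multiple of her expected future utility from $h'$. Hence this future utility does not depend on $\tau$.

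There are finitely many possible restrictions of $\sigma$ to $v\in\{0,1\}$. Choose a sequence $\zeta\to0$ along which the restriction is a fixed $\sigma^q$. A history exposed for $(\sigma^q,\Ber(q))$ is exposed for $(\sigma,\mathcal F)$. In the limit, $\sigma^q$ earns at least $\min(q,\alpha_i)(\lambda T-L)$ with $\Ber(q)$ values, and its future utility at exposed histories does not depend on $\tau$.

Next choose distinct values $q\to\alpha_i$ along which $\sigma^q$ is a fixed $\sigma_i$. The first claim follows by continuity. At an exposed history with $M$ rounds left, let $u(N,\tau)$ be her expected future utility given that $N$ of her values equal $1$. The polynomial
\[
\sum_{N=0}^M\binom MNq^N(1-q)^{M-N}\big(u(N,\tau)-u(N,\tau^0)\big)
\]
has infinitely many zeros. The Bernstein polynomials are linearly independent, so $u(N,\tau)=u(N,\tau^0)$ for every $N$.
\end{proof}

From now on, agent $i$ has $\Ber(\alpha_i)$ values and uses $\sigma_i$. Let $u_i(h)$ be the minimum over $\tau$ of her expected future utility from $h$.

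\begin{lemma}\label{lem:gap}
There are constants $c,C>0$ such that, if $h$ is exposed for two agents and $M$ rounds remain, then
\[
\sum_iu_i(h)\le\lambda M-c\ln(M+1)+C .
\]
\end{lemma}

\begin{proof}
Call the two agents $1$ and $2$. Let everyone follow $\sigma$ from $h$ with independent values, and let $R_i$ be agent $i$'s future utility. We reweight the values of agents $1$ and $2$ by a density built one scale at a time, in the manner of a Riesz product.

\emph{Test functions.} Let $m_1>\dots>m_D$ be the powers of $4$ in $[m_*,M]$, where $m_*$ is a large constant. For $i=1,2$, let $S_i^k$ be the sum of $V_i[t]-\alpha_i$ over the last $m_k$ rounds. Write $S^k=(S_1^k,S_2^k)$. Put
\[
\chi_k(x)=\max\Big\{0,\min\Big\{\frac{x}{\sqrt{m_k}},1-\frac{x}{\sqrt{m_k}}\Big\}\Big\},\qquad
\phi_i^k(x)=\E[\chi_k(-S_i^k)]\,\chi_k(x)-\E[\chi_k(S_i^k)]\,\chi_k(-x).
\]
Then $\E\phi_i^k(S_i^k)=0$. For large $m_*$, the central limit theorem gives a constant $c_1>0$ with
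\begin{equation}\label{eq:clt}
\E[S_i^k\phi_i^k(S_i^k)]\ge c_1\sqrt{m_k}.
\end{equation}
The function $\psi_k(x)=\phi_1^k(x_1)\phi_2^k(x_2)$ vanishes outside $\mathcal B_k=[-\sqrt{m_k},\sqrt{m_k}]^2$. It is Lipschitz, with $|\psi_k|\le1$ and $|\partial_i\psi_k|\le1/\sqrt{m_k}$ almost everywhere.

\emph{The density.} Define functions on $\mathbb R^2$ by $f_1=1$ and
\[
A_k=\tfrac14\min_{\mathcal B_k}f_k,\qquad \rho_k=f_k+A_k\psi_k,\qquad f_{k+1}(x)=\rho_k(x+S^k-S^{k+1}).
\]
Both $f_k$ and $A_k$ depend only on values before the last $m_k$ rounds. So they are independent of $S^k$. We claim that
\begin{equation}\label{eq:lip}
f_k>0,\qquad|\partial_if_k|\le\frac{f_k}{2\sqrt{m_k}}\quad\text{almost everywhere}.
\end{equation}
Indeed, \eqref{eq:lip} gives $\rho_k\ge\frac34f_k$ and $|\partial_i\rho_k|\le\frac34f_k/\sqrt{m_k}\le\rho_k/\sqrt{m_k}$. Since $\sqrt{m_k}=2\sqrt{m_{k+1}}$, the claim follows by induction. Thus
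\[
\rho=1+\sum_{k=1}^DA_k\psi_k(S^k),
\]
which equals $\rho_D(S^D)$ when $D\ge1$, is positive and has mean $1$. Likewise $\E f_k(S^k)=1$. Comparing $S^k$ with a minimizer of $f_k$ in $\mathcal B_k$, \eqref{eq:lip} gives
\[
f_k(S^k)\le4A_k\exp\Big(1+\frac{|S_1^k|+|S_2^k|}{2\sqrt{m_k}}\Big).
\]
Hoeffding's lemma gives $\E\exp(|S_i^k|/(2\sqrt{m_k}))\le2e^{1/32}$. Taking expectations, we get $\E A_k\ge1/(16e^{17/16})\ge1/50$.

\emph{Every agent keeps her guarantee.} For $j\ge3$, drawing the values of agents $1$ and $2$ in advance with density $\rho$ is a valid opponent strategy. Hence $\E[\rho R_j]\ge u_j(h)$.

For agent $1$, we claim that $\E[A_k\psi_k(S^k)R_1]=0$. Condition on all values and play before the last $m_k$ rounds. This fixes $A_k$ and her utility so far, and $\psi_k(S^k)$ still has mean zero. The current history is exposed for her. Fixing agent $2$'s future values defines an opponent strategy. So by Lemma~\ref{lem:insulate}, her expected remaining utility given $S^k$ depends only on $S_1^k$. The factor $\phi_2^k(S_2^k)$ is independent of $S_1^k$ and has mean zero, which proves the claim. The same applies to agent $2$. Thus $\E[\rho R_i]=\E R_i\ge u_i(h)$ for $i=1,2$.

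\emph{Total utility falls.} We have $\sum_iR_i\le\sum_t\big(1-\prod_i(1-V_i[t])\big)$. For a round $t$ among the last $m_k$, exchangeability gives
\[
\E\big[\phi_i^k(S_i^k)(1-V_i[t])\big]=-\E\big[S_i^k\phi_i^k(S_i^k)\big]/m_k .
\]
Earlier rounds contribute nothing to the $k$th term of $\rho$, because $\psi_k(S^k)$ has mean zero and is independent of those rounds and of $A_k$. With $\beta=\prod_{j\ge3}(1-\alpha_j)$, \eqref{eq:clt} gives
\[
\sum_iu_i(h)\le\E\Big[\rho\sum_iR_i\Big]\le\lambda M-\beta c_1^2\sum_{k=1}^D\E A_k\le\lambda M-\frac{\beta c_1^2}{50}D .
\]
Finally, $D\ge\log_4(M+1)-O(1)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:dom} for $n\ge3$]
Let everyone follow $\sigma$. Let $\theta$ be the first round in which at least two agents are active, or $T$ if there is none. Whether $t<\theta$, $t=\theta$ or $t>\theta$ is known at the start of round $t$.

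In a round $t<\theta$, some two agents $i,j$ are inactive. The messages are then the same when only $i$ has value $1$ as when only $j$ does. So the probabilities of serving $i$ in the first case and $j$ in the second sum to at most $1$. The conditional expected total utility of the round is therefore at most $\lambda-c_0$, where $c_0=\amin\prod_l(1-\alpha_l)$. In round $\theta$ it is at most $\lambda$.

After round $\theta$, the opponents of any one agent can switch to the strategy that minimizes her future utility. If $\theta<T$, the history at that point is exposed for two agents. Sum the guarantees of Lemma~\ref{lem:insulate} and apply Lemma~\ref{lem:gap}:
\[
\lambda T-L\le\E\big[\lambda\theta-c_0(\theta-1)+\lambda(T-\theta)-c\ln(T-\theta+1)+C\big].
\]
Since $\theta-1\ge\ln\theta$ and $\theta(T-\theta+1)\ge T$, we conclude that $L\ge\min(c_0,c)\ln T-C$.
\end{proof}

Lemma~\ref{lem:insulate} uses both the finiteness of the message sets and the publicity of messages. We do not claim the lower bound without these assumptions.

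\appendix
\section{Dominant Strategies with Two Agents}\label{sec:two}

We prove Theorem~\ref{thm:dom} for $n=2$. The lower bound is Lemma~\ref{lem:const}. For the upper bound, we let one agent stay silent and compensate her through a lottery.

Use the first round to draw line $s$ publicly with probability $\alpha_s$. Let $f$ be its first agent; agent $s$ is last. Then proceed in blocks. If $R$ rounds remain, put
\[
K=\lfloor R/2\rfloor,\qquad R'=R-K,\qquad \epsilon=\frac{8(H+1)}{\amin^2K},
\]
where $H=\sqrt{2K\ln K}$. If $K<\Kmin$, stop allocating. We take $\Kmin$ large enough that otherwise $\epsilon\le1$.

In the next $K$ rounds, agent $f$ holds a contract of mass $1$ and length $K$ with $\Phi=0$. Agent $s$ sends no message and receives all the mass that this contract leaves. Let $z$ be the final excess. With probability $1-\epsilon$, go on to the next block. With probability $\epsilon$, \emph{switch}: use the mechanism of Proposition~\ref{prop:dom} for all the remaining $R'$ rounds, with
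\[
p_s=\lambda+\frac{z}{\epsilon R'},\qquad p_f=\lambda-\frac{\alpha_s}{\alpha_f}\cdot\frac{z}{\epsilon R'} .
\]
We have $\sum_i\alpha_ip_i=\lambda$ and $|p_i-\lambda|\le\amin/8$. By \eqref{eq:inverse}, the corresponding $\pi$ is a probability vector with entries at least $\amin/2$, as the proposition requires.

After a switch, each agent has a dominant strategy whose value does not depend on the other's later behavior. Before a switch, agent $s$ makes no decisions. So agent $f$ faces a single-agent problem, and both agents have dominant strategies.

To bound the loss, condition on the line and on reaching a given block. During the block, agent $s$ receives mass $r_{ss}K-z$. Each round's mass is independent of her current value, so it is worth $\E V_s[t]\ge v_s^\star$ per unit. The term $z/(\epsilon R')$ in $p_s$ repays the amount $z$ in expectation, whatever agent $f$ does. Agent $f$ can use the aggressive rule during the block. By Lemma~\ref{lem:agg}, she then earns at least $(K-4/K)v_f^\star$, and $\E z=0$. Thus each agent $i$ can secure
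\[
\big(r_{is}K+\epsilon\lambda R'-O(\epsilon\log K)\big)v_i^\star
\]
from the block together with a possible switch right after it.

The probability of reaching a block depends neither on $s$ nor on the play. Averaging over $s$ therefore replaces $r_{is}$ by $\lambda$. The quantities $K+\epsilon R'$, weighted by the probabilities of reaching their blocks, sum to $T-O(1)$. The errors are $O(K^{-1/2}\log^{3/2}K)$, and their sum over the geometrically decreasing lengths is bounded. Hence the dominant strategies have loss $O(1)$. \qed

\end{document}
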